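\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[LDP for random walk Metropolis]{The large deviations of random walk Metropolis chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F10, 65C05; secondary 60J05}
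\keywords{Large deviations, empirical measure, Markov chain Monte Carlo, random walk Metropolis}

\begin{abstract}
The known large deviation principle for Metropolis-Hastings chains applies to no random walk Metropolis (RWM) chain on $\bR^d$, and it controls only bounded observables. We determine the large deviations of RWM for potentials that grow like $|x|^\alpha$, $\alpha>0$, and observables that grow like $|x|^\beta$. Unless $\beta=0$ and $\alpha\ge1$, errors are not exponentially rare. The empirical measure satisfies a large deviation principle with speed $n^\gamma$, where $\gamma=\alpha/(\alpha+\beta+2(1-\alpha)_+)$, and it deviates by adding to the target a part located at infinity. For $\alpha>1$ the rate function has a closed form that does not depend on the proposal. For $\alpha\le1$ it is the value of an action problem, and the results also cover the Metropolis-adjusted Langevin algorithm. For unbounded observables we also find the exact logarithmic asymptotics of the error probability at every scale between the central limit theorem and the law of large numbers. This locates the confidence level at which Gaussian error estimates stop being valid.
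\end{abstract}

\maketitle

\section{Introduction}

Markov chain Monte Carlo (MCMC) estimates an expectation $\pi(f)$ by $L^n(f)$, where $L^n$ is the empirical measure of the first $n$ states of a chain with invariant distribution $\pi$. The basic question about such an estimate is how likely it is to be wrong by a given amount. Large deviation theory addresses this question directly, and it has been used both to compare samplers and to design new ones \cite{DLPD12,RBS15}.

Milinanni and Nyquist \cite{MN24a} brought Metropolis-Hastings (MH) chains on subsets of $\bR^d$ into this framework. Under a Lyapunov condition they proved a large deviation principle (LDP) with speed $n$ and the Donsker-Varadhan rate function. Their stated aim was to analyse, compare and tune algorithms through the rate function; see also \cite{Mil24}. Two obstacles remain. First, the Lyapunov condition holds for certain independence and Langevin samplers, but for no random walk Metropolis (RWM) chain on $\bR^d$ \cite{MN24b}. Second, an LDP in the weak topology concerns bounded observables, whereas the quantities most often reported are means and variances.

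In this paper we determine the large deviations of RWM, for bounded and unbounded observables. Suppose that $-\log\pi$ grows like $|x|^\alpha$ and that the observables grow like $|x|^\beta$. Theorem~\ref{thm:LDP} gives an LDP for $L^n$, in a topology for which these observables are continuous, with the following speeds.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
Tails & Speed & Dependence on the proposal\\ \hline
$\alpha>1$, $\beta>0$ & $n^{\alpha/(\alpha+\beta)}$ & none\\
$\alpha=1$, $\beta>0$ & $n^{1/(1+\beta)}$ & through its whole law\\
$\alpha<1$, $\beta\ge0$ & $n^{\alpha/(2-\alpha+\beta)}$ & through its covariance
\end{tabular}
\end{center}
In the remaining case, $\alpha\ge1$ and $\beta=0$, the chain is geometrically ergodic and errors are exponentially rare \cite{KM03}. For $\alpha\le1$ our results also hold for the Metropolis-adjusted Langevin algorithm (MALA).

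The simplest example is already far from the exponential picture. Let $\pi$ be Gaussian and let $f$ be linear with variance one. In every dimension, from every starting point and for every step size,
\begin{equation}\label{eq:gauss}
\bP\big(L^n(f)-\pi(f)\ge\e\big)=\exp\Big\{-\big(\tfrac32+o(1)\big)(n\e\log2)^{2/3}\Big\}.
\end{equation}
The cheapest way to make this error is to climb to a distance of order $n^{1/3}$ and then reject of the order of $n^{2/3}$ proposals in a row, each with probability close to $1/2$. Tuning the proposal has no effect on this cost.

Tuning does affect the asymptotic variance, and Theorem~\ref{thm:tails} shows how the two quantities combine. It gives the logarithmic asymptotics of the probability of an error $\e_n$, for all $n^{-1/2}\ll\e_n=O(1)$. In the example above, the Gaussian approximation is correct down to probabilities $\exp(-o(\sqrt n))$ and fails below $\exp(-C\sqrt n)$.

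Earlier results for general chains give upper bounds, or apply at other scales. Stretched exponential inequalities for unbounded observables were proved by Merlev\`ede, Peligrad and Rio \cite{MPR11} and by Adamczak and Bednorz \cite{AB15}. For $\alpha\ge1$ they have the exponent in the table, with constants that are not sharp. Douc, Guillin and Moulines \cite{DGM08} treat moderate deviations, and Daures \cite{Dau26} proves a weak LDP at speed $n$ without exponential tightness.

Exact results at sublinear speeds are known for other models. For independent summands they go back to Nagaev \cite{Nag69}, whose formula has the same shape as \eqref{eq:tails} below. The closest work on Markov processes concerns the reflected random walk \cite{DM10,BBRZ} and one-dimensional diffusions \cite{NT18,Smi22,BBLZ}, where a single large excursion produces the deviation. Sticking near a periodic point has a similar effect for expanding maps \cite{NT19}. We are not aware of such results for an MH algorithm, or for the empirical measure of a multidimensional chain.

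Our proofs use several known ideas: the drift functions $\pi^{-\theta}$ \cite{JH00}, the fluid scaling of \cite{FMMP08}, the passage from drift conditions to Poincar\'e inequalities \cite{BCG08} and from these to Bernstein bounds \cite{GGW14}, and the path arguments of Freidlin and Wentzell \cite{FW12}. All results are logarithmic asymptotics in a fixed dimension. We do not treat polynomial tails, or MALA with $\alpha>1$.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:ass} gives the assumptions. The two theorems are stated in Section~\ref{sec:main}, together with properties of the rate function. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds of Theorem~\ref{thm:LDP}, and Section~\ref{sec:tails} proves Theorem~\ref{thm:tails}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}
We write $\langle x\rangle=1+|x|$, and $B(x,s)$ for the open ball with centre $x$ and radius $s$. The unit sphere of $\bR^d$ is $\bS$, and $M(\bS)$ is the set of finite positive measures on $\bS$, with the weak topology. For a chain $\{X_i\}_{i\ge0}$ started at $x$, the law and expectation are $\bP_x$ and $\bE_x$, and
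\[
L^n=\frac1n\sum_{i=0}^{n-1}\delta_{X_i},\qquad S_n(g)=\sum_{i=0}^{n-1}g(X_i).
\]
Positive constants $c,C$ may depend on the chain and the observable, and may change from line to line.

\subsection{Large deviations for empirical measures}
A sequence $\{Z_n\}$ satisfies an \emph{LDP with speed} $n^\gamma$ \emph{and rate function} $I$ if $I$ has compact sub-level sets and, for all open $O$ and closed $F$,
\[
\liminf_{n\to\infty}n^{-\gamma}\log\bP(Z_n\in O)\ge-\inf_OI,\qquad
\limsup_{n\to\infty}n^{-\gamma}\log\bP(Z_n\in F)\le-\inf_FI.
\]

For $\beta\ge0$, let $\cC_\beta$ be the set of continuous $f:\bR^d\to\bR$ for which
\[
f^\infty(\omega)=\lim_{s\to\infty}s^{-\beta}f(s\omega)
\]
exists uniformly in $\omega\in\bS$. We extend $f^\infty$ to $\bR^d\setminus\{0\}$ by $f^\infty(s\omega)=s^\beta f^\infty(\omega)$. If $\beta$ is an integer, $\cC_\beta$ contains all polynomials of degree at most $\beta$.

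Let $\cM_\beta$ be the set of positive linear functionals on $\cC_\beta$, with the topology of pointwise convergence. Dividing by $\langle x\rangle^\beta$ identifies $\cM_\beta$ with the Polish space of finite measures on the compactification of $\bR^d$ by a sphere at infinity. We view $L^n$ as an element of $\cM_\beta$. For $\beta\ge1$, the topology induced on probability measures with a finite moment of order $\beta$ is that of the Wasserstein distance of order $\beta$.

For $m\in M(\bS)$ define
\begin{equation}\label{eq:pim}
\pi_m(f)=\pi(f)+m\big((f-\pi(f))^\infty\big),\qquad f\in\cC_\beta.
\end{equation}
For $\beta>0$ this equals $\pi(f)+m(f^\infty)$. For $\beta=0$ we require $m(\bS)\le1$, and it equals $(1-m(\bS))\pi(f)+m(f^\infty)$. In both cases $m$ is the part of $\pi_m$ at infinity, and $m\mapsto\pi_m$ is continuous and injective.

\subsection{Metropolis-Hastings algorithm}
Given a target density $\pi$ and a proposal density $J(y|x)$, the MH kernel is $K(x,dy)=a(x,y)\,dy+r(x)\delta_x(dy)$, where
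\[
a(x,y)=\min\Big\{J(y|x),\frac{\pi(y)}{\pi(x)}J(x|y)\Big\},\qquad r(x)=1-\int a(x,y)\,dy.
\]
The kernel is reversible with respect to $\pi$. Its Dirichlet form on $L^2(\pi)$ is
\[
\cE(\psi)=\pi\big(\psi(\psi-K\psi)\big)=\frac12\iint(\psi(x)-\psi(y))^2a(x,y)\,dy\,\pi(dx).
\]
The asymptotic variance of $f$ is $\sigma_f^2=\lim_n n^{-1}\mathrm{Var}_\pi S_n(f)$. With $g=f-\pi(f)$, the spectral theorem gives
\begin{equation}\label{eq:var}
\sigma_f^2=2\|g\|_{-1}^2-\pi(g^2),\qquad \|g\|_{-1}^2=\sup_\psi\frac{\pi(g\psi)^2}{\cE(\psi)}.
\end{equation}

\section{Assumptions}\label{sec:ass}

The following assumptions are in force throughout.
\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} $\pi\propto e^{-U}$ with $U\in C^2(\bR^d)$ and, without loss of generality, $U\ge0$. There are $\alpha>0$ and a positive $u\in C^1(\bR^d\setminus\{0\})$, homogeneous of degree $\alpha$, such that $s^{1-\alpha}\nabla U(s\omega)\to\nabla u(\omega)$ as $s\to\infty$, uniformly in $\omega\in\bS$. If $\alpha\le1$, then also $\|\nabla^2U(x)\|=O(|x|^{\alpha-2})$.
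\item\label{A2} The proposal is of one of two types.

\emph{RWM:} $J(y|x)=q(y-x)$, with $q$ even, positive, bounded and continuous. If $\alpha\le1$, then $q$ has all exponential moments, and $\Sigma$ denotes its covariance.

\emph{MALA:} $\alpha\le1$ and $J(\cdot|x)=N\big(x-\frac12\Sigma\nabla U(x),\Sigma\big)$, with $\Sigma$ positive definite.
\item\label{A3} $\beta\ge0$ and $\kappa:=\beta+2(1-\alpha)_+>0$.
\end{enumerate}
For example, \ref{A1} holds with $\alpha=2$ for Gaussian targets and for logistic regression with a Gaussian prior. We put
\[
\gamma=\frac{\alpha}{\alpha+\kappa}\in(0,1),\qquad w(x)=\langle x\rangle^{-2(1-\alpha)_+}.
\]

\begin{remark}\label{rmk:basic}
With $u(0)=0$, integration along rays shows that $s^{-\alpha}U(s\xi)\to u(\xi)$ locally uniformly on $\bR^d$. Euler's identity $\xi\cdot\nabla u=\alpha u$ shows that $\nabla u$ does not vanish away from the origin. The density $a$ is positive and continuous, and $a(x,y)\le Ce^{U(x)}\pi(y)$. The chain is therefore aperiodic and Harris recurrent, so the law of large numbers and convergence to $\pi$ in total variation hold from every starting point \cite{Tie94}. If $\alpha\le1$, then $\nabla U$ is bounded and $\sup_x\bE_xe^{s|X_1-x|}<\infty$ for every $s$.
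\end{remark}

We observe the chain at a large spatial scale $R$, and write
\begin{equation}\label{eq:scales}
Y_i=X_i/R,\qquad A=R^\alpha,\qquad \tau=R^{\alpha+2(1-\alpha)_+},\qquad b=\tau R^\beta=R^{\alpha+\kappa}.
\end{equation}
An excursion to distance $R$ will have cost of order $A$ and duration of order $\tau$, and will contribute an amount of order $b$ to $S_n(f)$. Note that $A=b^\gamma$.

For $\alpha\le1$ such excursions are governed by a Hamiltonian $H(\xi,p)$, $\xi\ne0$. For RWM with $\alpha=1$ it is
\begin{equation}\label{eq:H1}
H(\xi,p)=\log\Big(1+\int(e^{p\cdot z}-1)\,e^{-(\nabla u(\xi)\cdot z)_+}q(z)\,dz\Big).
\end{equation}
For RWM with $\alpha<1$, and for MALA, it is
\begin{equation}\label{eq:H2}
H(\xi,p)=\tfrac12\,p\cdot\Sigma\big(p-\nabla u(\xi)\big).
\end{equation}
In both cases $H$ is continuous. It is strictly convex in $p$ and superlinear in $p$, locally uniformly in $\xi$; for \eqref{eq:H1} this is because it is the log-moment generating function of a law with full support. Moreover
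\begin{equation}\label{eq:Hprop}
H(\xi,0)=H(\xi,\nabla u(\xi))=0,\qquad H(s\xi,s^{\alpha-1}p)=s^{2\alpha-2}H(\xi,p).
\end{equation}
The Lagrangian $\cL(\xi,v)=\sup_p\{p\cdot v-H(\xi,p)\}$ is thus finite, nonnegative, continuous, and convex in $v$.

\begin{lemma}\label{lem:H}
Let $\alpha\le1$. As $R\to\infty$, uniformly on compact subsets of $(\bR^d\setminus\{0\})\times\bR^d$,
\[
H_R(\xi,p):=\frac\tau A\log\bE\big[e^{Ap\cdot(Y_1-Y_0)}\,\big|\,Y_0=\xi\big]\to H(\xi,p).
\]
\end{lemma}

\begin{proof}
With $s=R^{\alpha-1}$ and $x=R\xi$ we have $H_R=s^{-2}\log\bE_xe^{sp\cdot(X_1-x)}$. Proposed increments $z$ with $|z|>|x|/2$ contribute $O(e^{-R})$ and can be ignored.

For RWM, put $\Delta=U(x+z)-U(x)$. Then
\[
\bE_xe^{sp\cdot(X_1-x)}=1+\int(e^{sp\cdot z}-1)e^{-\Delta_+}q(z)\,dz,
\]
where $|\Delta|\le Cs|z|$ and $\Delta/s-\nabla u(\xi)\cdot z\to0$. For $\alpha=1$, dominated convergence gives \eqref{eq:H1}. For $\alpha<1$ we have
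\[
(e^{sp\cdot z}-1)e^{-\Delta_+}=sp\cdot z+\tfrac12s^2(p\cdot z)^2-s(p\cdot z)\Delta_++O(s^3e^{C|z|}).
\]
Since $q$ is even, $\int z\,q=0$ and $\int(p\cdot z)(\nabla u\cdot z)_+\,q=\frac12p\cdot\Sigma\nabla u$. This gives \eqref{eq:H2}.

For MALA, the logarithm of the Hastings ratio for a move to $y=x+z$ is
\[
U(x)-U(y)+\tfrac12z\cdot\big(\nabla U(x)+\nabla U(y)\big)+\tfrac18\big(|\Sigma^{1/2}\nabla U(x)|^2-|\Sigma^{1/2}\nabla U(y)|^2\big),
\]
which is $O(R^{\alpha-2}\langle z\rangle^2)$. Rejections therefore change the moment generating function by $O(R^{\alpha-2})=o(s^2)$, and the Gaussian proposal gives \eqref{eq:H2}.
\end{proof}

\begin{lemma}\label{lem:drift}
Let $\theta\in(0,1)$ and $V=e^{\theta U}$. There is a ball $B$ such that
\begin{equation}\label{eq:drift}
KV\le(1-cw)V+C\one_B.
\end{equation}
Moreover $\sup r<1$. If $\alpha>1$, then $r(x)\to\frac12$ and $KV(x)/V(x)\to\frac12$ as $|x|\to\infty$.
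\end{lemma}

\begin{proof}
Let $\alpha>1$. With $\Delta$ as above,
\[
r(x)=\int(1-e^{-\Delta_+})q,\qquad \frac{KV(x)}{V(x)}=r(x)+\int e^{\theta\Delta-\Delta_+}q.
\]
If $|x|\to\infty$ and $x/|x|\to\omega$, then $\Delta\to\pm\infty$ on the half-spaces $\{\pm\nabla u(\omega)\cdot z>0\}$. Each has $q$-measure $\frac12$, so bounded convergence gives both limits.

Let $\alpha\le1$, $R=|x|$ and $\omega=x/R$. Taylor's formula and the bound on $\nabla^2U$ give
\[
\frac{KV(x)}{V(x)}=\exp\Big\{R^{2\alpha-2}H_R\big(\omega,\theta R^{1-\alpha}\nabla U(x)\big)\Big\}+O(R^{\alpha-2}).
\]
By Lemma~\ref{lem:H}, this is at most $1-cR^{2\alpha-2}$ for large $R$, because strict convexity and \eqref{eq:Hprop} give $H(\omega,\theta\nabla u(\omega))<0$. For RWM we have $1-r\ge\int e^{-C|z|}q>0$, and for MALA we saw that $r(x)\to0$.

On compact sets, $KV$ is bounded and $r$ is bounded away from $1$, for all $\alpha$.
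\end{proof}

\section{Large deviations for empirical measures of RWM chains}\label{sec:main}

We first define the cost $\cI(m)$ of a part at infinity $m\in M(\bS)$. For $\alpha>1$, let
\begin{equation}\label{eq:Ilight}
\cI(m)=\inf_{z>0}\Big\{z+\frac{\log2}{z^{\beta/\alpha}}\,m(u^{\beta/\alpha})\Big\}
=\frac{\alpha+\beta}{\beta}\Big(\frac{\beta\log2}{\alpha}\,m(u^{\beta/\alpha})\Big)^{\gamma}.
\end{equation}
The first term in the infimum is the cost of reaching the level $\{u=z\}$, and the second is the cost of the rejections made there.

For $\alpha\le1$, let $\Gamma$ be the set of continuous paths $\varphi:[0,T]\to\bR^d$ that start at $0$, have finitely many zeros, and are locally Lipschitz away from their zeros. The duration $T\ge0$ is arbitrary if $\beta>0$, and $T\le1$ if $\beta=0$. Put
\[
\cS(\varphi)=\int_0^T\cL(\varphi,\dot\varphi)\,dt,\qquad m_\varphi=\int_0^T|\varphi|^\beta\,\delta_{\varphi/|\varphi|}\,dt,
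\]
and let $\cI$ be the lower semicontinuous envelope of the least action:
\begin{equation}\label{eq:Iheavy}
\cI(m)=\liminf_{m'\to m}\ \inf\{\cS(\varphi):\varphi\in\Gamma,\ m_\varphi=m'\}.
\end{equation}
Here the value $m'=m$ is allowed.

\begin{theorem}\label{thm:LDP}
Assume \ref{A1}--\ref{A3}, and that $d\ge2$ if $\alpha>1$. For every $x\in\bR^d$, under $\bP_x$ the sequence $\{L^n\}$ satisfies an LDP on $\cM_\beta$ with speed $n^\gamma$ and rate function
\[
I(\Lambda)=\begin{cases}\cI(m),&\Lambda=\pi_m\text{ for some }m\in M(\bS),\\ \infty,&\text{otherwise.}\end{cases}
\]
\end{theorem}

By the contraction principle, this gives an LDP for any finite collection of estimates $L^n(f)$ with $f\in\cC_\beta$, such as the sample mean vector or the matrix of second moments. For a single observable we have a result at all scales, which also holds for $d=1$.

\begin{theorem}\label{thm:tails}
Assume \ref{A1}--\ref{A3} with $\beta>0$. Let $f\in\cC_\beta$ satisfy $\max_\bS f^\infty>0$, and put
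\[
c_f=\inf\{\cI(m):m(f^\infty)=1\}.
\]
Then $c_f$ and $\sigma_f^2$ are positive and finite. If $t_n/\sqrt n\to\infty$ and $t_n=O(n)$, then for every $x\in\bR^d$,
\begin{equation}\label{eq:tails}
-\log\bP_x\big(S_n(f)-n\pi(f)\ge t_n\big)\sim\min_{0\le s\le t_n}\Big\{\frac{(t_n-s)^2}{2n\sigma_f^2}+c_fs^\gamma\Big\}.
\end{equation}
\end{theorem}

The right-hand side of \eqref{eq:tails} is equivalent to $t_n^2/(2n\sigma_f^2)$ if $t_n\ll n^{1/(2-\gamma)}$, and to $c_ft_n^\gamma$ if $t_n\gg n^{1/(2-\gamma)}$. On the logarithmic scale, an error estimate based on the central limit theorem is therefore correct at confidence $1-\delta$ when $\log(1/\delta)\ll n^{\gamma/(2-\gamma)}$, and too optimistic when $\log(1/\delta)\gg n^{\gamma/(2-\gamma)}$.

The theorems also compare algorithms. For $\alpha>1$, all RWM proposals have the same rate function. For $\alpha<1$, RWM and MALA with the same $\Sigma$ have the same rate function, so at this scale gradient information brings no gain.

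\subsection{Characterization and properties of the rate function}
For $\alpha\le1$, the choice $p=\frac12\nabla u(\xi)$ and \eqref{eq:Hprop} give
\begin{equation}\label{eq:coer}
\cL(\xi,v)\ge\tfrac12\nabla u(\xi)\cdot v+c|\xi|^{2\alpha-2}.
\end{equation}

\begin{lemma}\label{lem:rate}
\begin{enumerate}[label=(\alph*)]
\item If $\alpha\le1$ and $\varphi\in\Gamma$, then $\sup|\varphi|^\alpha\le C\cS(\varphi)$ and, for all $\eta>0$,
\[
\int|\varphi|^\beta\one\{|\varphi|\le\eta\}\,dt\le C\eta^\kappa\cS(\varphi).
\]
\item If $\alpha\le1$, each $\xi\ne0$ can be joined to the origin, in either direction, by a radial path of duration $|\xi|^{2-\alpha}$ and action at most $C|\xi|^\alpha$.
\item For all $\alpha$, $m(\bS)\le C\cI(m)^{1/\gamma}$, and $\cI$ and $I$ have compact sub-level sets. If $\beta>0$, then $\cI(sm)=s^\gamma\cI(m)$ for $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Integrating \eqref{eq:coer} gives $\frac12u(\varphi(t))+c\int_0^t|\varphi|^{2\alpha-2}\le\cS(\varphi)$ for every $t$. Both claims follow, since $\beta=\kappa+2\alpha-2$.

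(b) By \eqref{eq:Hprop}, $\cL(s\xi,s^{\alpha-1}v)=s^{2\alpha-2}\cL(\xi,v)$. Along $\varphi(t)=t^{1/(2-\alpha)}\xi/|\xi|$ and its reversal we therefore have $\cL\le C|\varphi|^{2\alpha-2}$, which integrates to $C|\xi|^\alpha$.

(c) For $\alpha>1$ this is clear from \eqref{eq:Ilight}. For $\alpha\le1$, the mass bound is (a) with $\eta=\sup|\varphi|$. The path $t\mapsto s\varphi(s^{\alpha-2}t)$ has action $s^\alpha\cS(\varphi)$ and measure $s^{\alpha+\kappa}m_\varphi$, which gives the scaling. Closed sets of bounded mass are compact in $M(\bS)$, and $m\mapsto\pi_m$ is continuous.
\end{proof}

For $f$ as in Theorem~\ref{thm:tails}, the mass bound shows that $c_f>0$. A point mass, or a radial path, in a direction where $f^\infty>0$ shows that $c_f<\infty$. By scaling,
\begin{equation}\label{eq:cf}
\cI(m)\ge c_f\,m(f^\infty)_+^\gamma\qquad\text{for all }m\in M(\bS).
\end{equation}
The constant $c_f$ can be computed in the following cases.

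\begin{proposition}\label{prop:explicit}
Let $f$ be as in Theorem~\ref{thm:tails}.
\begin{enumerate}[label=(\alph*)]
\item If $\alpha>1$, the infimum defining $c_f$ is attained at a point mass, and
\[
c_f=\min\Big\{u(\xi)+\frac{\log2}{f^\infty(\xi)}:\ f^\infty(\xi)>0\Big\}.
\]
\item Let $H$ be given by \eqref{eq:H2}, with $u(\xi)=|\xi|^\alpha$ and $\Sigma=\varsigma^2\mathrm{Id}$, and let $\max_\bS f^\infty=1$. Then
\[
c_f=\min_{D>0}\Big\{B_0D^\alpha+\frac{\varsigma^2\alpha^2}{8D^\kappa}\Big\},\qquad B_0=\int_0^1\alpha s^{\alpha-1}\sqrt{1-s^\kappa}\,ds.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) $\cI$ is an increasing function of $m(u^{\beta/\alpha})$, so it is optimal to put all the mass at a point $\omega$ that maximizes $f^\infty/u^{\beta/\alpha}$. Now substitute $\xi=(z/u(\omega))^{1/\alpha}\omega$ in \eqref{eq:Ilight}.

(b) By scaling, $c_f=\inf\{\cS(\varphi):m_\varphi(f^\infty)=1\}$. Given $\varphi$, put $\varrho=|\varphi|$, $D=\sup\varrho$, $\lambda=\varsigma^2\alpha^2/(8D^\kappa)$ and
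\[
P(s)=\tfrac\alpha2s^{\alpha-1}\sqrt{1-(s/D)^\kappa}.
\]
The radial vectors $p=(\frac\alpha2\varrho^{\alpha-1}\pm P(\varrho))\varphi/\varrho$ satisfy $H(\varphi,p)=-\lambda\varrho^\beta$. Hence
\[
\cL(\varphi,\dot\varphi)\ge\tfrac\alpha2\varrho^{\alpha-1}\dot\varrho+P(\varrho)|\dot\varrho|+\lambda\varrho^\beta.
\]
Integrating, and using $P(s)\le\frac\alpha2s^{\alpha-1}$ in case the path does not end at $0$, we get $\cS(\varphi)\ge B_0D^\alpha+\lambda m_\varphi(\bS)$. This proves the lower bound on $c_f$.

Equality holds for the path that goes out to radius $D$ and back with $|\dot\varrho|=\varsigma^2P(\varrho)$, in a direction where $f^\infty=1$. For this path an integration by parts gives $\kappa\lambda m_\varphi(\bS)=\alpha B_0D^\alpha$. If $D$ is chosen so that $m_\varphi(\bS)=1$, this identity says that $D$ attains the minimum in the statement.
\end{proof}

In the Gaussian example, (a) gives $c_f=\min_{s>0}\{s^2/2+(\log2)/s\}=\frac32(\log2)^{2/3}$, so Theorem~\ref{thm:tails} yields \eqref{eq:gauss}. In (b), $c_f$ is proportional to $\varsigma^{2\gamma}$, so longer steps always make large errors less likely.

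\begin{remark}
The failure of exponential concentration does not depend on \ref{A1}. Consider RWM for any positive continuous target density with a finite first moment, and let $f$ be linear and nonconstant. Fix $M>4\e$. Since $q$ is even, from any point of the half-space $F=\{f\ge\pi(f)+M\}$ the chain stays in $F$ with probability at least $\frac12$. Requiring this during the last $k=\lceil2\e n/M\rceil$ steps, and using the ergodic theorem for the earlier steps, we get
\[
\bP_x\big(L^n(f)-\pi(f)\ge\e\big)\ge(\pi(F)-o(1))\,2^{-k}.
\]
As $M$ is arbitrary, this probability never decays exponentially in $n$.
\end{remark}

\section{Large deviation upper bound}\label{sec:upper}

We use the scales \eqref{eq:scales} and let $R\to\infty$. The following estimate is the upper bound for both theorems.

\begin{proposition}\label{prop:upper}
Let $g$ be a finite vector of functions in $\cC_\beta$ with $\pi(g)=0$, and let $I_0,\e>0$. There is $\eta'>0$, depending only on these data and the chain, with the following property. Suppose that $n=n(R)=o(R^{\alpha+2\kappa})$, and that $n\le\tau$ if $\beta=0$. For all large $R$ and all $|y|\le\eta'R$, with $\bP_y$-probability at least $1-e^{-AI_0}$ there exists $m\in M(\bS)$ such that
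\[
\cI(m)\le I_0+\e,\qquad \big|b^{-1}S_n(g)-m(g^\infty)\big|\le\e.
\]
\end{proposition}

The proof has three parts. Lemma~\ref{lem:apriori} bounds the height and duration of excursions. Lemma~\ref{lem:bulk} shows that the states with $|X_i|\le\eta R$ contribute at most Gaussian fluctuations. We then construct $m$ from the remaining states. All time horizons below are at most $n_R:=R^{\alpha+2\kappa+1}$, and factors polynomial in $R$ are $e^{o(A)}$.

\begin{lemma}\label{lem:apriori}
Let $\theta\in(0,1)$ and $V=e^{\theta U}$. There is $\lambda>0$ such that, for every $\eta>0$, all large $R$, all $y$ and all stopping times $k\le n_R$,
\begin{equation}\label{eq:super}
\bE_y\Big[(V(X_k)+n_R)\exp\Big\{\lambda\sum_{i<k}w(X_i)\one\{|Y_i|\ge\eta\}\Big\}\Big]\le C(V(y)+n_R).
\end{equation}
If $\alpha>1$, any $\lambda<\log2$ is allowed. Moreover, there is $c_1>0$ such that the following hold for large $R$ and $n\le n_R$.
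\begin{enumerate}[label=(\alph*)]
\item For fixed $D>0$ and $|y|\le c_1DR$, $\ \bP_y(\max_{i\le n}|Y_i|>D)\le e^{-c_1D^\alpha A}$.
\item For fixed $\eta,D,M>0$ there is $T<\infty$ such that, for $|y|\le R$,
\[
\bP_y\Big(\max_{i\le n}|Y_i|\le D,\ \#\{i<n:|Y_i|\ge\eta\}>T\tau\Big)\le e^{-MA}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=V+n_R$. By \eqref{eq:drift}, $KW\le(1+C/n_R)W$ everywhere. On $\{|x|\ge\eta R\}$ we have $n_R/V\to0$ uniformly, so $KW\le e^{-\lambda w}W$ there for a fixed small $\lambda$. If $\alpha>1$, then $w=1$ and $KV/V\to\frac12$, so any $\lambda<\log2$ works. The expression inside the expectation in \eqref{eq:super}, divided by $(1+C/n_R)^k$, is thus a supermartingale. This proves \eqref{eq:super}.

Take $\theta=\frac12$. For (a), stop when $|Y_i|$ first exceeds $D$, and use that $U(x)$ is of order $|x|^\alpha$ for large $|x|$. For (b), use that $\tau w(x)\ge c(D)A$ when $|x|\le DR$.
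\end{proof}

Fix a continuous $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put $\chi_\eta(x)=\chi(|x|/(\eta R))$.

\begin{lemma}\label{lem:bulk}
Let $g\in\cC_\beta$ with $\pi(g)=0$. Then $\sigma_g^2<\infty$, and for every $\e>0$ there is $\delta>0$ with the following property. If $M\in\bR$ and $\eta>0$ are fixed and $|M|\eta^\kappa\le\delta$, then for all large $R$, all $y$ and all $n$,
\[
\bE_y\exp\big\{MR^{-\kappa}S_n(\chi_\eta g)\big\}\le C\exp\big\{U(y)+nM^2R^{-2\kappa}(\tfrac12\sigma_g^2+\e)\big\}.
\]
\end{lemma}

\begin{proof}
\emph{A weighted Poincar\'e inequality.} Let $V=e^{U/2}$. We have
\[
2\psi(x)\psi(y)\le\psi(x)^2\frac{V(y)}{V(x)}+\psi(y)^2\frac{V(x)}{V(y)},
\]
so reversibility gives $\pi(\psi K\psi)\le\pi(\psi^2KV/V)$. By \eqref{eq:drift},
\[
c\,\pi(w\psi^2)\le\cE(\psi)+C\pi(\one_B\psi^2).
\]
Let $\psi_B$ be the mean of $\psi$ under $\pi(\cdot|B)$. As $a$ is bounded below on $B\times B$, we have $\pi(\one_B(\psi-\psi_B)^2)\le C\cE(\psi)$. Applying the last display to $\psi-\psi_B$ gives $\pi(w(\psi-\psi_B)^2)\le C\cE(\psi)$. Since $\pi(1/w)<\infty$, the Cauchy-Schwarz inequality then gives $|\pi(\psi)-\psi_B|^2\le C\cE(\psi)$. Therefore
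\begin{equation}\label{eq:poinc}
\pi\big(w(\psi-\pi(\psi))^2\big)\le C\cE(\psi),\qquad\psi\in L^2(\pi).
\end{equation}
In particular $\|g\|_{-1}^2\le C\pi(g^2/w)<\infty$, and $\sigma_g^2<\infty$ by \eqref{eq:var}.

\emph{The stationary bound.} Assume $M\ne0$, and put $\vartheta=MR^{-\kappa}$ and $h=\vartheta\chi_\eta g$. Since $|g|\le C\langle x\rangle^\kappa w$, we have $|h|\le C\delta w$ for large $R$. Take $\delta$ so small that $|h|\le1$. The operator $K_h=e^{h/2}Ke^{h/2}$ is self-adjoint and preserves positivity, so its norm is the supremum of $\pi(\phi K_h\phi)$ over $\pi(\phi^2)=1$.

For such $\phi$, write $\psi=e^{h/2}\phi=\bar\psi+\tilde\psi$ with $\bar\psi=\pi(\psi)$, and let $\tilde h=1-e^{-h}$. Then
\[
\pi(\phi K_h\phi)-1=\pi(\tilde h\psi^2)-\cE(\psi)
=\bar\psi^2\pi(\tilde h)+2\bar\psi\,\pi(\tilde h\tilde\psi)+\pi(\tilde h\tilde\psi^2)-\cE(\psi).
\]
We estimate the first three terms. The tails of $\pi$ make $\pi(\chi_\eta g)$ smaller than any power of $1/R$, so $\pi(\tilde h)=-\frac12\vartheta^2(\pi(g^2)+o(1))$. By dominated convergence $\pi((\tilde h/\vartheta-g)^2/w)\to0$, so \eqref{eq:poinc} gives
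\[
|\pi(\tilde h\tilde\psi)|\le|\vartheta|\big(\|g\|_{-1}+o(1)\big)\cE(\psi)^{1/2},\qquad \pi(\tilde h\tilde\psi^2)\le C\delta\,\cE(\psi).
\]
Maximizing over the value of $\cE(\psi)$, we obtain
\[
\pi(\phi K_h\phi)-1\le\bar\psi^2\vartheta^2\Big(\frac{\|g\|_{-1}^2}{1-C\delta}-\frac{\pi(g^2)}2+o(1)\Big).
\]
Also $\bar\psi^2\le\pi(e^h)=1+o(1)$. By \eqref{eq:var}, $\|K_h\|\le\exp\{\vartheta^2(\frac12\sigma_g^2+\e)\}$ for small $\delta$ and large $R$. For $n\ge1$ it follows that
\[
\bE_\pi e^{S_n(h)}=\pi\big(e^{h/2}K_h^{n-1}e^{h/2}\big)\le C\exp\{n\vartheta^2(\tfrac12\sigma_g^2+\e)\}.
\]

\emph{Starting from $y$.} Decompose according to the time $j\ge1$ of the first acceptance. The sub-probability law of $X_j$ on this event is at most $r(y)^{j-1}Ce^{U(y)}\pi$, by Remark~\ref{rmk:basic}. The first $j$ terms of $S_n(h)$ contribute a factor at most $e^{C\delta j}$. For small $\delta$ we have $e^{C\delta}\sup r<1$, so the sum over $j$ converges.
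\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We may assume $\e\le1$. Call an event \emph{negligible} if its probability is at most $e^{-A(I_0+c')}$ for some $c'>0$ and all large $R$, uniformly in the starting point $y$. It suffices to find $m$ outside finitely many negligible events.

\emph{Step 1: removing the central part.} Apply Lemma~\ref{lem:bulk} and Chebyshev's inequality to the components of $\pm g$. As $R^{-\kappa}b=A$ and $nR^{-2\kappa}=o(A)$, for $|y|\le R$ we get
\[
\bP_y\big(|S_n(\chi_\eta g)|>\e b/4\big)\le\exp\{A(C-cM\e+o(1))\},
\]
provided that $M\eta^\kappa$ is small. Choosing $M$ large and then $\eta$ small makes this event negligible. Put
\[
G(\xi)=\big(1-\chi(|\xi|/\eta)\big)g^\infty(\xi),
\]
a continuous function that vanishes for $|\xi|\le\eta$. By Lemma~\ref{lem:apriori}, outside a negligible event $\max_{i\le n}|Y_i|$ and $\tau^{-1}\#\{i<n:|Y_i|\ge\eta\}$ are bounded by constants. Then
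\[
b^{-1}S_n\big((1-\chi_\eta)g\big)=\tau^{-1}\sum_{i<n}G(Y_i)+o(1).
\]
It remains to find $m$ such that
\begin{equation}\label{eq:goal}
\cI(m)\le I_0+\e,\qquad\Big|\tau^{-1}\sum_{i<n}G(Y_i)-m(g^\infty)\Big|\le\e/2.
\end{equation}

\emph{Step 2: the case $\alpha>1$.} Take
\[
m=\tau^{-1}\sum_{i<n}\big(1-\chi(|Y_i|/\eta)\big)|Y_i|^\beta\delta_{Y_i/|Y_i|},
\]
for which the difference in \eqref{eq:goal} is zero. Let $Z=\max_{i<n}u(Y_i)$ and $N=\#\{i<n:|Y_i|\ge\eta\}$. Here $\tau=A$, so $m(u^{\beta/\alpha})\le Z^{\beta/\alpha}N/A$, and \eqref{eq:Ilight} gives
\[
\cI(m)\le Z+(N/A)\log2.
\]

Fix $\theta\in(0,\frac12)$, $\lambda<\log2$ and $j<n$. By \eqref{eq:super}, the visits from time $j$ on contribute to $e^{\lambda N}$ a factor whose conditional expectation is at most $Ce^{\theta U(X_j)}$. Applying \eqref{eq:super} up to time $j$, with $1-\theta$ in place of $\theta$, we obtain
\[
\bE_y\exp\{\lambda N+(1-2\theta)U(X_j)\}\le C(e^{U(y)}+n_R).
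\]
Sum over $j$, and use $U\ge(1-\theta)u-C_\theta$ and $U(y)\le C(\eta')^\alpha A+C$. This gives
\[
\bE_y\exp\{\lambda N+(1-3\theta)AZ\}\le\exp\{A(C(\eta')^\alpha+o(1))\}.
\]
If $\theta$, $\log2-\lambda$ and $\eta'$ are small, the event $\{\cI(m)>I_0+\e\}$ is therefore negligible.

\emph{Step 3: the case $\alpha\le1$, choice of parameters.} We approximate the chain by a path $\varphi\in\Gamma$. The parameters are chosen in the following order.
\begin{itemize}
\item By Lemma~\ref{lem:rate}(a), decrease $\eta$ so that $|\int G(\varphi)\,dt-m_\varphi(g^\infty)|\le\e/8$ whenever $\cS(\varphi)\le I_0+1$.
\item Choose $D$ so that $\{\max_{i\le n}|Y_i|>D\}$ is negligible.
\item Choose $\eta'$ much smaller than $\eta$, as specified in Step 5.
\item Choose $T$ so that $\{\#\{i<n:|Y_i|\ge\eta'/2\}>T\tau\}$ is negligible.
\end{itemize}
Let $\cK=\{\eta'/2\le|\xi|\le D+1\}$. Let $C_0$ bound $\cL(\xi,0)$ and $H(\xi,p)$ for $\xi\in\cK$ and $|p|\le\sqrt d$, and put $\ell=I_0+1+C_0T$. Next choose $\e_1$ small and $v_*$ large, with $\e_1(1+T)\le1$.

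For a finite set $\cP\subset\bR^d$ let $\cL_\cP(\xi,v)=\max_{p\in\cP}\{p\cdot v-H(\xi,p)\}$. By compactness we can choose $\cP$, containing the coordinate vectors of length $\sqrt d$ and their negatives, such that for $\xi\in\cK$,
\[
\cL_\cP(\xi,v)\ge|v|-C_0\ \text{ for all }v,\qquad \cL_\cP(\xi,v)\ge\cL(\xi,v)-\e_1\ \text{ for }|v|\le v_*.
\]
Finally choose $\rho\le\eta'/8$ so that moving $\xi$ by at most $2\rho$ within $\cK$ changes $G(\xi)$, $H(\xi,p)$ for $p\in\cP$, and $\cL(\xi,v)$ for $|v|\le v_*$ by at most $\e_1/2$. The event $\{\max_{i<n}|Y_{i+1}-Y_i|>\rho\}$ is negligible, because the increments of $X$ have all exponential moments and $A\le R$.

\emph{Step 4: a polygon of small action.} Define blocks of times $[s_j,e_j)$ as follows, with $e_0=0$. Let $s_j$ be the first $i\in[e_{j-1},n)$ with $\eta'\le|Y_i|\le D$, if there is one. Let $e_j$ be the first $i>s_j$ at which $|Y_i-Y_{s_j}|\ge\rho$, or $i-s_j\ge\rho\tau$, or $i=n$. Put
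\[
\xi_j=Y_{s_j},\qquad d_j=Y_{e_j}-Y_{s_j},\qquad t_j=(e_j-s_j)/\tau.
\]
Outside the negligible events of Step 3, $\sum_jt_j\le T$ and $|d_j|\le2\rho$, and the blocks cover all $i<n$ with $|Y_i|\ge\eta'$.

Fix an integer $N>(\ell+T)/\rho+1$ and $p_1,\dots,p_N\in\cP$. For $i$ in the $j$-th block and large $R$, Lemma~\ref{lem:H} gives $H_R(Y_i,p_j)\le H(\xi_j,p_j)+\e_1$. Conditioning step by step,
\[
\bE_y\exp\Big\{A\sum_{j\le N}\big[p_j\cdot d_j-t_j(H(\xi_j,p_j)+\e_1)\big]\Big\}\le1,
\]
where blocks that do not exist are omitted. There are $|\cP|^N$ choices of the $p_j$, a number that does not depend on $R$. Hence, outside a negligible event,
\begin{equation}\label{eq:blocks}
\sum_{j\le N}t_j\cL_\cP(\xi_j,d_j/t_j)\le I_0+\e_1(1+T).
\end{equation}
In particular $\sum_{j\le N}|d_j|\le\ell$. Every block except the last has $|d_j|\ge\rho$ or $t_j\ge\rho$. So there are fewer than $N$ blocks, and \eqref{eq:blocks} includes them all.

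Replace the $j$-th block by the segment from $\xi_j$ to $\xi_j+d_j$, run at constant speed in time $t_j'=\max\{t_j,|d_j|/v_*\}$. Then $\sum_j(t_j'-t_j)\le\ell/v_*$, and convexity gives
\[
t_j'\cL_\cP(\xi_j,d_j/t_j')\le t_j\cL_\cP(\xi_j,d_j/t_j)+(t_j'-t_j)C_0.
\]
The total action of the segments is thus at most
\[
I_0+\e_1(1+T)+C_0\ell/v_*+2\e_1(T+\ell/v_*).
\]
The integral of $G$ along them differs from $\tau^{-1}\sum_{i<n}G(Y_i)$ by at most $\e_1T+\sup_\cK|G|\,\ell/v_*$. For small $\e_1$ and large $v_*$, the action is at most $I_0+\e/2$ and this difference is at most $\e/8$.

\emph{Step 5: joining the pieces.} Consecutive blocks with $e_j=s_{j+1}$ form a polygon. Each polygon starts at radius at most $2\eta'$, and ends at radius less than $\eta'$ unless it ends at time $n$. Discard the polygons that stay in $B(0,\eta)$, where $G=0$; this does not increase the action. If $\eta'/\eta$ is small, \eqref{eq:coer} shows that each remaining polygon has action at least $c\eta^\alpha$. So there are at most $C(I_0+1)\eta^{-\alpha}$ of them, a bound that does not depend on $\eta'$.

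Join these polygons to the origin by the radial paths of Lemma~\ref{lem:rate}(b), leaving the end at time $n$ free, and concatenate them. The added action is at most $C(I_0+1)\eta^{-\alpha}(\eta')^\alpha$, which is less than $\e/2$ for small $\eta'$, and $G$ vanishes on the added paths. The resulting path $\varphi$ satisfies \eqref{eq:goal} with $m=m_\varphi$, and with $\e/4$ in place of $\e/2$.

If $\beta=0$, the duration of $\varphi$ may exceed $1$. Since $n\le\tau$, the excess is at most $\ell/v_*+C(I_0+1)\eta^{-\alpha}(\eta')^{2-\alpha}$. Cutting $\varphi$ at time $1$ then changes $m_\varphi(g^\infty)$ by less than $\e/4$, for small $\eta'$ and large $v_*$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:LDP}]
Choose $R$ so that $b=n$. Then $A=n^\gamma$ and $n=o(R^{\alpha+2\kappa})$, and $n=\tau$ if $\beta=0$. Let $F\subset\cM_\beta$ be closed and let $0<I_0<I_1<\inf_FI$. The set $\{I\le I_1\}$ is compact and disjoint from $F$. Hence there are a finite vector $f$ of functions in $\cC_\beta$ and $\e\in(0,I_1-I_0)$ such that $|\Lambda(f)-\Lambda'(f)|>\e$ whenever $\Lambda\in F$ and $I(\Lambda')\le I_1$. By \eqref{eq:pim} and Proposition~\ref{prop:upper}, applied to $g=f-\pi(f)$, we get $\bP_x(L^n\in F)\le e^{-AI_0}$ for large $n$.
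\end{proof}

\section{Large deviation lower bound}\label{sec:lower}

We force the chain to perform a prescribed excursion at the end of the run.

\begin{proposition}\label{prop:lower}
Let $B$ be a ball, $g$ a finite vector of functions in $\cC_\beta$, and $\e>0$. Let $\cI(m)<\infty$; if $\alpha>1$ and $d=1$, assume that $m$ is a point mass. There are integers $k=k(R)=O(\tau)$, with $\limsup k/\tau<1$ if $\beta=0$, such that for large $R$,
\[
\inf_{y\in B}\bP_y\big(|b^{-1}S_k(g)-m(g^\infty)|\le\e\big)\ge e^{-A(\cI(m)+\e)}.
\]
\end{proposition}

\begin{proof}[Proof for $\alpha>1$]
Since $\cI$ is continuous, we may assume that $m=\sum_jm_j\delta_{\omega_j}$ is a finite nonzero sum. Let $z$ attain the infimum in \eqref{eq:Ilight}, and put $\xi_j=(z/u(\omega_j))^{1/\alpha}\omega_j$ and $t_j=m_j|\xi_j|^{-\beta}$. Then
\[
u(\xi_j)=z,\qquad \cI(m)=z+\log2\sum_jt_j,\qquad m(g^\infty)=\sum_jt_jg^\infty(\xi_j).
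\]
Let $\zeta:[0,1]\to\bR^d$ be a Lipschitz curve that runs radially from $0$ to $\xi_1$, and then visits the other $\xi_j$ within $\{u=z\}$. For $d\ge2$ this is possible because $\{u=z\}$ is a $C^1$ radial graph over $\bS$.

Let $l=\lceil R\rceil$ and $x_i=R\zeta(i/l)$. We require the chain to move successively into the balls $B(x_i,1/R)$, $i=0,\dots,l$. The centres are at bounded distances from each other, so each move is proposed with probability at least $cR^{-d}$. As $\alpha>1$, $R^{1-\alpha}\nabla U(R\xi)\to\nabla u(\xi)$ locally uniformly on all of $\bR^d$. A move from the $i$-th ball to the next therefore increases $U$ by
\[
A\big[u(x_{i+1}/R)-u(x_i/R)\big]+o(R^{\alpha-1}),
\]
uniformly in $i$. The brackets are nonnegative and add up to $z$. So all the moves are proposed and accepted with probability at least $\exp\{-Az-o(A)-O(R\log R)\}=e^{-A(z+o(1))}$.

For each $j$, in a ball whose centre is nearest to $R\xi_j$, we insert $\lfloor t_j\tau\rfloor$ rejections. By Lemma~\ref{lem:drift} these have probability $2^{-A(t_j+o(1))}$, and they contribute $b(t_jg^\infty(\xi_j)+o(1))$ to the sum. The moves contribute $O(R^{1+\beta})=o(b)$.
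\end{proof}

For $\alpha\le1$ we need the probability of following a path. We keep the notation $\cS(\varphi)$ for paths that do not start at $0$.

\begin{lemma}\label{lem:tube}
Let $\alpha\le1$, let $\cK\subset\bR^d\setminus\{0\}$ be compact, and let $v_*,T,\e>0$. For every sufficiently small $\rho>0$ there is $R_0$ such that the following holds for $R\ge R_0$. If $T'\le T$, $\varphi:[0,T']\to\cK$ is $v_*$-Lipschitz and $|Y_0-\varphi(0)|\le\rho$, then
\[
\bP\big(|Y_i-\varphi(i/\tau)|\le2\rho\text{ for all }i\le T'\tau\big)\ge e^{-A(\cS(\varphi)+\e)}.
\]
\end{lemma}

\begin{proof}
Let $\cK'$ be a compact neighbourhood of $\cK$ that avoids $0$. By Lemma~\ref{lem:H} and the superlinearity of $H$, for large $R$, $\xi\in\cK'$ and $|v|\le v_*$, the strictly concave function $p\mapsto p\cdot v-H_R(\xi,p)$ has a maximizer in a fixed ball. Its maximum $\cL_R(\xi,v)$ converges to $\cL(\xi,v)$ uniformly.

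Put $v_i=\tau[\varphi((i+1)/\tau)-\varphi(i/\tau)]$, and let $p_i$ be the maximizer at $(Y_i,v_i)$. Define a law $Q$ by giving the $i$-th transition the density
\[
\exp\{Ap_i\cdot(Y_{i+1}-Y_i)-(A/\tau)H_R(Y_i,p_i)\},
\]
until the chain first leaves the tube in the statement. Up to that time, $Z_i=Y_{i+1}-Y_i-v_i/\tau$ has conditional mean zero under $Q$. The tilt of $X_{i+1}-X_i$ is $R^{\alpha-1}p_i$, which is bounded, so $Z_i$ has conditional second moment at most $C/R^2$.

The stopped martingales $\sum Z_i$ and $\sum p_i\cdot Z_i$ thus have second moments at most $CT\tau/R^2=CT/A\to0$. By Doob's inequality, with $Q$-probability at least $\frac12$ the chain stays in the tube and $|\sum p_i\cdot Z_i|\le\e/4$. On this event,
\[
\frac1A\log\frac{dQ}{d\bP}=\frac1\tau\sum_i\cL_R(Y_i,v_i)+\sum_ip_i\cdot Z_i\le\cS(\varphi)+\frac\e2,
\]
for small $\rho$ and large $R$. The last inequality uses the uniform continuity of $\cL$ and Jensen's inequality in $v$. The probability of the tube is therefore at least $\frac12e^{-A(\cS(\varphi)+\e/2)}$.
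\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower} for $\alpha\le1$]
By \eqref{eq:Iheavy} it suffices to treat $m=m_\varphi$, with $\cS(\varphi)<\infty$ in place of $\cI(m)$. If $\beta=0$, we may shorten $\varphi$ so that its duration is less than $1$.

We first describe how to leave and approach the origin. Fix $\rho\le\frac14$ and $\omega\in\bS$, and put $B_s=B(s\omega,\rho s)$. Apply Lemma~\ref{lem:tube} at spatial scale $s$ to straight segments of duration one. There are $C$, independent of $\rho$, and $s_0=s_0(\rho)$ such that the following holds for $s\ge s_0$. From any point of $B_s$, the chain is in $B_{2s}$ after $\lfloor s^{2-\alpha}\rfloor$ steps, without leaving $B(0,3s)$, with probability at least $e^{-Cs^\alpha}$. The same holds from $B_{2s}$ to $B_s$. Since $a$ is positive and continuous, a ball $B_s$ with $s\in[s_0,2s_0]$ is reached in one step from any fixed compact set, with probability bounded below.

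Now sum over dyadic scales. For fixed $\xi\ne0$, the chain can go from a fixed compact set to $B(R\xi,\rho R|\xi|)$, or from this ball to a fixed compact set, with probability at least $\exp\{-C|\xi|^\alpha A-O(1)\}$. This takes a deterministic number of steps, at most $C|\xi|^{2-\alpha}\tau+1$, and the chain stays in $B(0,3R|\xi|)$. Such a passage contributes at most $b(C|\xi|^{\alpha+\kappa}+o(1))$ to the sum.

Remove from the domain of $\varphi$ small neighbourhoods of its zeros, of total length at most $\eta$, on which $|\varphi|\le\eta$. What remains is a fixed number of Lipschitz pieces that avoid $0$. We require the chain to follow each piece in turn, within a narrow tube as in Lemma~\ref{lem:tube}. Before each piece we insert an outward passage, with $\rho$ so small that it ends where Lemma~\ref{lem:tube} applies. After each piece except the last we insert an inward passage with $\rho=\frac14$, whose initial ball contains the end of the tube if the tube is narrow enough.

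The total number of steps $k$ is deterministic, and $k/\tau$ is arbitrarily close to the duration of $\varphi$ for small $\eta$. By the Markov property, the event we have described has probability at least $\exp\{-A(\cS(\varphi)+C_\varphi\eta^\alpha+\e/2)\}$. On this event, $b^{-1}S_k(g)$ is a Riemann sum for $\int g^\infty(\varphi)\,dt=m_\varphi(g^\infty)$, up to errors that are less than $\e$ when $\eta$ and the widths of the tubes are small and $R$ is large.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:LDP}]
Take $b=n$. Let $\cI(m)<\infty$, let $f$ be a finite vector of functions in $\cC_\beta$, and put $g=f-\pi(f)$. With $k$ from Proposition~\ref{prop:lower} we have $n-k\to\infty$, so Remark~\ref{rmk:basic} gives
\[
\bP_x\big(|S_{n-k}(g)|\le\e n,\ X_{n-k}\in B\big)\to\pi(B)>0.
\]
By the Markov property at time $n-k$, for large $n$,
\[
\bP_x\big(|L^n(f)-\pi_m(f)|\le2\e\big)\ge\tfrac12\pi(B)\,e^{-n^\gamma(\cI(m)+\e)}.
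\]
These sets form a neighbourhood base at $\pi_m$. Together with Lemma~\ref{lem:rate}(c) and the upper bound, this proves Theorem~\ref{thm:LDP}.
\end{proof}

\section{From the central limit theorem to large deviations}\label{sec:tails}

In this section we prove Theorem~\ref{thm:tails}. Write $g=f-\pi(f)$ and $\sigma=\sigma_f$. Since $\beta>0$, we have $g^\infty=f^\infty$. By Lemma~\ref{lem:bulk}, $\sigma<\infty$. Also $\sigma>0$, because $g\ne0$ and aperiodicity excludes the eigenvalue $-1$. The theorem of Kipnis and Varadhan \cite{KV86} states that a stationary ergodic reversible chain with finite asymptotic variance satisfies the central limit theorem. Thus $S_l(g)/\sqrt l\Rightarrow N(0,\sigma^2)$ under $\bP_\pi$.

The following moderate deviation lower bound is of a known type; compare \cite{dA97}.

\begin{lemma}\label{lem:mdp}
Let $B$ be a ball containing $x$. Then $\liminf_k\bP_x(S_k(g)\ge0,\ X_k\in B)>0$. If $\sqrt k\ll t\ll k$, then
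\[
\bP_x\big(S_k(g)\ge t,\ X_k\in B\big)\ge\exp\Big\{-(1+o(1))\frac{t^2}{2k\sigma^2}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\bar\Phi$ be the standard normal tail function. We have $K^j\one_B\to\pi(B)$ in $L^1(\pi)$, and a fixed number of terms at either end of $S_l(g)$ is $o(\sqrt l)$ in probability. By reversibility and the central limit theorem,
\[
\bP_\pi\big(X_0\in B,\ S_l(g)\ge M\sqrt l,\ X_l\in B\big)\to\pi(B)^2\,\bar\Phi(M/\sigma).
\]
For $y\in B$ we have $K(y,\cdot)\ge c\,\pi(\cdot\cap B)$. Hence there is $c>0$, independent of $M$, such that for large $l$,
\[
\inf_{y\in B}\bP_y\big(S_l(g)\ge M\sqrt l,\ X_l\in B\big)\ge c\,\bar\Phi(M/\sigma).
\]
The case $M=0$ is the first claim.

For the second, divide the $k$ steps into $N=\lceil t^2/(M^2k)\rceil$ blocks whose lengths differ by at most one. Both $N$ and $k/N$ tend to infinity. If each block, of length $l$ say, has sum at least $(M+1)\sqrt l$ and ends in $B$, then $S_k(g)\ge t$. This has probability at least $[c\,\bar\Phi((M+1)/\sigma)]^N$. Let $k\to\infty$ and then $M\to\infty$.
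\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Write $t=t_n$. By passing to subsequences, we may assume that $n/t^{2-\gamma}\to\nu\in[0,\infty]$.

\emph{Case $\nu=\infty$.} The right-hand side of \eqref{eq:tails} is equivalent to $t^2/(2n\sigma^2)$, and Lemma~\ref{lem:mdp} gives the lower bound on the probability. For the upper bound, define $R$ by $R^{-\kappa}=t/(n\sigma^2)$. Then $\nu=\infty$ means that $t^2/n=o(A)$ and $n=o(R^{\alpha+2\kappa})$. Fix $\e>0$, and take $M=1$ and $\eta$ small in Lemma~\ref{lem:bulk}. Together with Lemma~\ref{lem:apriori}(a), this gives
\[
\bP_x(S_n(g)\ge t)\le e^{-c_1\eta^\alpha A}+C\exp\Big\{U(x)-\frac{t^2}{n\sigma^2}+\frac{t^2}{n\sigma^4}\Big(\frac{\sigma^2}2+\e\Big)\Big\}.
\]
The first term is of smaller order than the second, and $\e$ is arbitrary.

In the other two cases we choose $R$ so that $b=t$. Then $A=t^\gamma$, $nR^{-2\kappa}/A\to\nu$ and $\tau=o(n)$. Proposition~\ref{prop:upper} and \eqref{eq:cf} have the following consequence. For $z,\e>0$ there is $\eta'>0$ such that, for any $k=o(R^{\alpha+2\kappa})$ and large $R$,
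\begin{equation}\label{eq:one}
\sup_{|y|\le\eta'R}\bP_y\big(S_k(g)\ge zb\big)\le e^{-A(c_fz^\gamma-\e)}.
\end{equation}
Proposition~\ref{prop:lower}, the scaling of $\cI$ and Proposition~\ref{prop:explicit}(a) give a converse. For $z,\e>0$ there are $k=O(\tau)$ such that, for large $R$,
\begin{equation}\label{eq:two}
\inf_{y\in B}\bP_y\big(S_k(g)\ge zb\big)\ge e^{-A(c_fz^\gamma+\e)}.
\end{equation}

\emph{Case $\nu=0$.} The right-hand side of \eqref{eq:tails} is equivalent to $c_fA$. The upper bound is \eqref{eq:one} with $k=n$ and $z=1$. For the lower bound, apply the first claim of Lemma~\ref{lem:mdp} to the first $n-k$ steps, and \eqref{eq:two} with $z=1$ to the last $k$ steps.

\emph{Case $0<\nu<\infty$.} The right-hand side of \eqref{eq:tails} is equivalent to $AI_*$, where
\[
I_*=\min_{0\le z\le1}\Big\{\frac{(1-z)^2}{2\nu\sigma^2}+c_fz^\gamma\Big\}.
\]
For $z\in(0,1)$, apply Lemma~\ref{lem:mdp} with deviation $(1-z)b$ to the first $n-k$ steps, and \eqref{eq:two} to the rest. Optimizing over $z$ gives the lower bound on the probability.

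For the upper bound, fix $\e>0$ with $1/\e$ an integer. Choose $\eta$ so that Lemma~\ref{lem:bulk} applies for all $0\le M\le1/(\nu\sigma^2)$, and let $\eta'\le\min\{c_1,\frac12\}\,\eta$. Call a maximal interval of times in $[0,n)$ with $|Y_i|>\eta'$ an \emph{excursion} if it contains a time with $|Y_i|>\eta$.

By Lemma~\ref{lem:apriori}(a) and the strong Markov property, there is $N$, independent of $\eta'$, such that more than $N$ excursions occur with probability at most $e^{-A(I_*+1)}$. Now choose $\eta'$ so small that $N(\eta')^\alpha\le\e$, and that \eqref{eq:one} holds with $\e/N$ in place of $\e$ for every $z$ in the grid $(\e/N)\mathbb Z\cap(0,1]$. By Lemma~\ref{lem:apriori}, outside another event of probability at most $e^{-A(I_*+1)}$, all excursions have length $O(\tau)$. Note that $\tau=o(R^{\alpha+2\kappa})$.

Extend each excursion by the time just before it. This divides $[0,n)$ into at most $N$ extended excursions and at most $N+1$ \emph{quiet} intervals. Each interval starts at a time with $|Y_i|\le\eta'$, and $g(X_i)=(\chi_\eta g)(X_i)$ throughout the quiet intervals.

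Let $z_j$ be the largest grid point such that the sum of $g$ over the $j$-th extended excursion is at least $z_jb$, and let $z_j=0$ if there is none. Put $z=\min\{1,\sum_jz_j\}$. If $S_n(g)\ge b$ and $z<1$, the sum over the quiet intervals is at least $(1-z-\e)b$.

There are $e^{o(A)}$ possibilities for the intervals and the $z_j$. Fix one, and put $M=(1-z-\e)_+/(\nu\sigma^2)$. We apply Chebyshev's inequality with parameter $MR^{-\kappa}$ to the quiet sum, and then the Markov property at the start of each interval. Lemma~\ref{lem:bulk} bounds the factors from the quiet intervals, where the starting point satisfies $U(y)\le C(\eta')^\alpha A+C$. The bound \eqref{eq:one} applies to the excursions with $z_j>0$. The probability of this possibility is therefore at most
\[
\exp\Big\{-A\Big[M(1-z-\e)-\nu M^2\big(\tfrac12\sigma^2+\e\big)+c_f\sum_jz_j^\gamma-C\e-o(1)\Big]\Big\}.
\]
As $\gamma<1$, we have $\sum_jz_j^\gamma\ge z^\gamma$. The bracket is thus at least $I_*-C'\e-o(1)$, with $C'$ depending only on $\nu$, $f$ and the chain. Letting $\e\to0$ completes the proof.
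\end{proof}

\begin{thebibliography}{FMMP08}

\bibitem[AB15]{AB15} R.~Adamczak and W.~Bednorz. Exponential concentration inequalities for additive functionals of Markov chains. \emph{ESAIM Probab. Stat.} 19, 2015.

\bibitem[BBLZ]{BBLZ} M.~Bazhba, J.~Blanchet, R.~J.~A. Laeven and B.~Zwart. Large deviations asymptotics for unbounded additive functionals of diffusion processes. Preprint, 2022.

\bibitem[BBRZ]{BBRZ} M.~Bazhba, J.~Blanchet, C.-H. Rhee and B.~Zwart. Sample-path large deviations for unbounded additive functionals of the reflected random walk. \emph{Math. Oper. Res.}, 2025.

\bibitem[BCG08]{BCG08} D.~Bakry, P.~Cattiaux and A.~Guillin. Rate of convergence for ergodic continuous Markov processes: Lyapunov versus Poincar\'e. \emph{J. Funct. Anal.} 254, 2008.

\bibitem[dA97]{dA97} A.~de Acosta. Moderate deviations for empirical measures of Markov chains: lower bounds. \emph{Ann. Probab.} 25, 1997.

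\bibitem[Dau26]{Dau26} L.~Daures. Large deviations for non-irreducible Markov chains on Euclidean spaces. arXiv:2604.21663.

\bibitem[DGM08]{DGM08} R.~Douc, A.~Guillin and E.~Moulines. Bounds on regeneration times and limit theorems for subgeometric Markov chains. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44, 2008.

\bibitem[DLPD12]{DLPD12} P.~Dupuis, Y.~Liu, N.~Plattner and J.~D. Doll. On the infinite swapping limit for parallel tempering. \emph{Multiscale Model. Simul.} 10, 2012.

\bibitem[DM10]{DM10} K.~R. Duffy and S.~P. Meyn. Most likely paths to error when estimating the mean of a reflected random walk. \emph{Performance Evaluation} 67, 2010.

\bibitem[FMMP08]{FMMP08} G.~Fort, S.~Meyn, E.~Moulines and P.~Priouret. The ODE method for stability of skip-free Markov chains with applications to MCMC. \emph{Ann. Appl. Probab.} 18, 2008.

\bibitem[FW12]{FW12} M.~I. Freidlin and A.~D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Third edition, Springer, 2012.

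\bibitem[GGW14]{GGW14} F.~Gao, A.~Guillin and L.~Wu. Bernstein-type concentration inequalities for symmetric Markov processes. \emph{Theory Probab. Appl.} 58, 2014.

\bibitem[JH00]{JH00} S.~F. Jarner and E.~Hansen. Geometric ergodicity of Metropolis algorithms. \emph{Stochastic Process. Appl.} 85, 2000.

\bibitem[KM03]{KM03} I.~Kontoyiannis and S.~P. Meyn. Spectral theory and limit theorems for geometrically ergodic Markov processes. \emph{Ann. Appl. Probab.} 13, 2003.

\bibitem[KV86]{KV86} C.~Kipnis and S.~R.~S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104, 1986.

\bibitem[Mil24]{Mil24} F.~Milinanni. Large deviation-based tuning schemes for Metropolis-Hastings algorithms. arXiv:2409.20337.

\bibitem[MN24a]{MN24a} F.~Milinanni and P.~Nyquist. A large deviation principle for the empirical measures of Metropolis-Hastings chains. \emph{Stochastic Process. Appl.} 170, 2024. arXiv:2304.02775.

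\bibitem[MN24b]{MN24b} F.~Milinanni and P.~Nyquist. Large deviations for Independent Metropolis Hastings and Metropolis-adjusted Langevin algorithm. arXiv:2403.08691.

\bibitem[MPR11]{MPR11} F.~Merlev\`ede, M.~Peligrad and E.~Rio. A Bernstein type inequality and moderate deviations for weakly dependent sequences. \emph{Probab. Theory Related Fields} 151, 2011.

\bibitem[Nag69]{Nag69} A.~V. Nagaev. Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold. I, II. \emph{Theory Probab. Appl.} 14, 1969.

\bibitem[NT18]{NT18} D.~Nickelsen and H.~Touchette. Anomalous scaling of dynamical large deviations. \emph{Phys. Rev. Lett.} 121, 2018.

\bibitem[NT19]{NT19} M.~Nicol and A.~T\"or\"ok. A note on large deviations for unbounded observables. arXiv:1904.02227.

\bibitem[RBS15]{RBS15} L.~Rey-Bellet and K.~Spiliopoulos. Irreversible Langevin samplers and variance reduction: a large deviations approach. \emph{Nonlinearity} 28, 2015.

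\bibitem[Smi22]{Smi22} N.~R. Smith. Anomalous scaling and first-order dynamical phase transition in large deviations of the Ornstein-Uhlenbeck process. \emph{Phys. Rev. E} 105, 2022.

\bibitem[Tie94]{Tie94} L.~Tierney. Markov chains for exploring posterior distributions. \emph{Ann. Statist.} 22, 1994.

\end{thebibliography}

\end{document}
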